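\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\gB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\ave}{ave}

\title{The Welfare Content of Choice Under Limited Attention}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decision maker considers at least $k$ alternatives before choosing, and an observer only sees her choose from menus of at least $s$ alternatives. We determine how much of her preference the observer can count on learning. Let $w=\lfloor (s-1)/(k-1)\rfloor$. Under attention filters, as the number $n$ of alternatives grows, the share of welfare comparisons that the observer can be sure to get right converges to $w/(2w-1)$. The share of alternatives that the best recommendation is sure to beat converges to $1/w$. Thus preferences can always be almost fully recovered if and only if $k>(s+1)/2$. Below this threshold, neither the filter nor the floor beats a coin toss on its own, but together they do. The same values hold under random attention. Under competition filters, in contrast, a floor of two recovers almost everything for every $s$. Finally, $n2^{O(s)}$ menus suffice to approach the optimal accuracy, in time polynomial in $n$. For a fixed ratio $k/s<1$, $n2^{\Omega(s)}$ menus are necessary if they are chosen in advance.
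\end{abstract}

\section{Introduction}

A decision maker (DM) who overlooks some of her options does not reveal that her choice is better than the rest of the menu. In the model of choice under limited attention (CLA) of \cite{mno}, she may reveal nothing at all, because she may have looked at a single alternative. \cite{fn} address this problem with an \emph{attention floor}: DM considers at least $k$ alternatives. They show how to compute the revealed preference relation of a given data set, and they find that a floor of two recovers a sizable part of preferences in an experiment.

What can an observer count on learning from an attention floor in general? The answer is easy when small menus are observed, since DM is fully attentive in a menu with at most $k$ alternatives. Inattention, however, is a concern in large menus. We therefore suppose that every observed menu has at least $s$ alternatives. As soon as $s>k$, the revealed preference relation can be empty, however many menus are observed (Proposition~\ref{p:empty}). The observer may still know a great deal. She may be unsure of each comparison and yet be sure that most of her comparisons are right.

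Consider an example with $s=3$ and $k=2$. There are three brands, $A$, $B$ and $C$, with equally many products. If a menu contains two products of one brand, DM restricts attention to the first such brand and picks its best available product. Otherwise the menu has one product of each brand, and she picks the one from $B$. These choices fit the ranking $A\succ B\succ C$, and they also fit $C\succ B\succ A$. The observer can do no better than toss a coin on comparisons across brands, which make up two-thirds of all comparisons. So she cannot guarantee to get more than two-thirds of the comparisons right. Could some other inattentive DM hide more?

Our main result says that she could not, and it solves the problem for every floor and every menu size. Let
\[
w=\left\lfloor \frac{s-1}{k-1}\right\rfloor .
\]
With many alternatives, the share of comparisons that the observer can guarantee to get right is $w/(2w-1)$ (Theorem~\ref{t:main}). She can also name an alternative that is certain to beat a share $1/w$ of all alternatives (Theorem~\ref{t:rank}). Neither number can be improved. Table~\ref{tab:ten} gives the values for menus of at least ten alternatives. Welfare content rises with attention in steps, and the last step comes when DM considers just over half of the smallest menu.

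\begin{table}[ht]
\centering
\begin{tabular}{lcccccc}
\toprule
Attention floor $k$ & 1 & 2 & 3 & 4 & 5 & 6 to 10\\
\midrule
Share of correct comparisons & $1/2$ & $9/17$ & $4/7$ & $3/5$ & $2/3$ & $1$\\
Share beaten by the recommendation & $0$ & $1/9$ & $1/4$ & $1/3$ & $1/2$ & $1$\\
\bottomrule
\end{tabular}
\caption{Optimal guarantees for $s=10$, in the limit of many alternatives.}
\label{tab:ten}
\end{table}

The difficulty in the main result is that the rationalizing preferences may agree on no pair at all. We treat them as an electorate. The floor and the filter together imply that a chosen alternative either beats $k-1$ others in its menu unanimously, or is near the top of the menu for every voter. In both cases it has substantial majority margins. An extremal argument turns this local fact into a sharp bound on the average margin, and the minimax theorem turns that bound into a rule for the observer.

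We then ask which assumptions matter. When $w\ge2$, accuracy falls to one half if we drop the floor, the filter, or the variation in menu size. Allowing attention to be random, as in \cite{cmms}, costs nothing. \cite{fn} close by asking about the welfare relevance of other two-stage models, including that of \cite{lmno}. For this model we find that a floor of two pins down all but a vanishing share of comparisons, whatever the value of $s$ (Theorem~\ref{t:comp}).

Finally, we turn to incomplete data. We construct an experiment whose size is linear in the number of alternatives and which comes arbitrarily close to the optimal accuracy in polynomial time (Theorem~\ref{t:design}). Its size is exponential in $s$, and we show that this is unavoidable (Theorem~\ref{t:cost}).

The closest papers to ours are \cite{fn} and \cite{bdnr}. The latter characterize choices that lie among the top few alternatives of a menu, which is what a floor implies without a filter. \cite{dr} characterize CLA on incomplete data and show that testing it is computationally hard. \cite{ag} use constraint programming to enumerate and refine the representations of a data set under several two-stage models. These papers test a model or describe the representations of given data. We bound how far apart the representations of \emph{any} data set can be, and we know of no earlier sharp bounds of this kind.

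In econometrics, \cite{bcmt} use a minimum size of the choice set to partially identify a distribution of preferences. In computer science, \cite{kmu} study a DM who always picks the same position from menus of a fixed size. They observe that her order can be learned only up to reflection, and we use this observation in Proposition~\ref{p:needed}. In the tradition of \cite{br}, a welfare comparison is made only when it is unambiguous. Our results measure what can still be said when no single comparison meets such a standard.

Section~\ref{s:def} sets up the model and the two welfare measures. Section~\ref{s:results} determines their values. Section~\ref{s:design} deals with the design of experiments, and Section~\ref{s:conc} concludes. The Appendix contains the proofs.

\section{Definitions}\label{s:def}

Let $X$ be a set of $n$ alternatives. A \emph{menu} is a nonempty subset of $X$. A \emph{data set} $(\gB,c)$ consists of a collection $\gB$ of menus and a choice $c(S)\in S$ for each $S\in\gB$. A \emph{preference} is a strict linear order $\succ$ on $X$, and $x\succeq y$ means that $x\succ y$ or $x=y$. An \emph{attention filter} assigns to each menu $S$ a nonempty set $\Gamma(S)\subseteq S$ so that $\Gamma(S\setminus\{y\})=\Gamma(S)$ whenever $y\in S\setminus\Gamma(S)$.

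\begin{defn}[\citealp{fn}]
A preference $\succ$ \textbf{rationalizes} $(\gB,c)$ with \textbf{$k^{th}$-order CLA} if there is an attention filter $\Gamma$ such that $|\Gamma(S)|\ge\min\{k,|S|\}$ for every menu $S$, and $c(S)$ is the $\succ$-best element of $\Gamma(S)$ for every $S\in\gB$.
\end{defn}

We write $\cR$ for the set of rationalizing preferences. The revealed preference relation $P^*$ is their intersection. Unless stated otherwise, $2\le k\le s\le n$ and $w=\lfloor(s-1)/(k-1)\rfloor$. Hence
\begin{equation}\label{e:w}
w(k-1)<s\le(w+1)(k-1),
\end{equation}
and $w=1$ if and only if $k>(s+1)/2$. Let $\gB_s$ be the collection of all menus with at least $s$ alternatives.

The observer may have two tasks. The first is to recommend one alternative. Let $r_\succ(x)=|\{y:x\succeq y\}|$ be the rank of $x$ counted from the bottom.

\begin{defn}
The \textbf{guaranteed rank} is $G(\cR)=\max_{x\in X}\min_{\succ\in\cR} r_\succ(x)/n$.
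\end{defn}

\noindent
This is a normalized version of the minimal lower contour sets studied by \cite{fn}.

The second task is to say which of two alternatives is better. A \emph{judgment} is an antisymmetric matrix $Z\in[-1,1]^{X\times X}$: the observer declares $x$ better than $y$ with probability $(1+Z_{xy})/2$. Let $\sigma^\succ_{xy}$ be $1$ if $x\succ y$, $-1$ if $y\succ x$, and $0$ if $x=y$. Write $\ave$ for the average over pairs of distinct alternatives. If the true preference is $\succ$, the expected share of correct declarations is
\[
\acc(Z,\succ)=\tfrac12+\tfrac12\ave\,(Z_{xy}\,\sigma^\succ_{xy}).
\]

\begin{defn}
The \textbf{guaranteed accuracy} is $V(\cR)=\max_Z\min_{\succ\in\cR}\acc(Z,\succ)$.
\end{defn}

\noindent
Tossing coins gives accuracy $1/2$. If $P^*$ ranks a share $d$ of all pairs, then following $P^*$ and tossing coins elsewhere gives $(1+d)/2$. So $V$ takes account of the density of $P^*$, and also of information that $P^*$ misses.\footnote{Randomization is inessential. Draw all declarations independently, once. By Hoeffding's inequality and a union bound over the $n!$ preferences, some draw loses at most $\sqrt{2\ln n/n}$ in accuracy against every preference.}

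Finally, let $G^*$ and $V^*$ be the minima of $G(\cR)$ and $V(\cR)$ over all rationalizable data sets $(\gB_s,c)$. They depend only on $n$, $s$ and $k$, and they are what the observer can count on before she meets DM.

\section{Theoretical Results}\label{s:results}

In this section the observer sees all menus in $\gB_s$. The upper bounds therefore apply to every experiment that uses such menus. We begin with the reason for looking beyond $P^*$.

\begin{prop}\label{p:empty}
Let $s>k$. If the choices on $\gB_s$ maximize a linear order, then $P^*$ is empty.
\end{prop}

\noindent
Any one alternative could be an overlooked favorite. But many alternatives cannot be overlooked at the same time, and our two measures register this.

\subsection{Recommending an Alternative}

Split $X$ into $w$ categories of nearly equal size. By \eqref{e:w}, every observed menu contains $k$ alternatives from one category, so DM can meet her floor without ever comparing across categories. Whatever the observer recommends may then belong to the worst category. The next theorem shows that this is essentially the worst case.

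\begin{thm}\label{t:rank}
The guaranteed rank satisfies
\[
\frac{n-s+1}{w}\;\le\; nG^*\;\le\;\left\lceil\frac nw\right\rceil .
\]
In particular, $G^*\to1/w$ as $n\to\infty$.
\end{thm}

\noindent
The lower bound uses only the floor. It resembles the centerpoint theorem of \cite{rado}, with lower contour sets in the role of half-spaces.

\subsection{Comparing Alternatives}

To hide her comparisons, DM can do better than $w$ categories. The example in the introduction has $w=2$ and three brands. In general she can arrange $2w-1$ categories on a line and, when no category is well represented in the menu, choose from the one nearest the middle. The observer then cannot tell which end of the line is the good one. Our main result is that, in the limit, no behavior hides more.

\begin{thm}\label{t:main}
For all $2\le k\le s\le n$,
\[
\frac{w}{2w-1}-6\Big(\frac sn\Big)^{1/8}\;\le\;V^*\;\le\;\frac{w}{2w-1}.
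\]
If $k-1$ divides $s-1$, the error term $6(s/n)^{1/8}$ can be replaced by $k/(2n)$. If $k=2$, then
\[
V^*=\frac12+\frac{T(n,2s-3)}{n(n-1)},
\]
where $T(n,N)$ is the number of unordered pairs that lie in the same class when $n$ objects are split into $N$ classes as evenly as possible.
\end{thm}

The optimal judgment solves a linear program and need not be transitive. An observer who wants a ranking can use a different rule. Among all lotteries over $\cR$, she takes one that minimizes the sum of squared majority margins, and she draws a preference from it.

\begin{thm}\label{t:order}
Let $(\gB_s,c)$ be rationalizable with $k^{th}$-order CLA.
\begin{enumerate}
\item[(i)] There is a lottery over $\cR$ whose expected accuracy against every member of $\cR$ is at least
\[
\frac12+\frac1{4w+2\sqrt{2w}}-6\Big(\frac sn\Big)^{1/8}.
\]
\item[(ii)] If $w=1$, any two members of $\cR$ disagree on at most a share $4(k-2)/n$ of all pairs.
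\end{enumerate}
\end{thm}

\noindent
The optimal advantage over a coin toss in Theorem~\ref{t:main} is $1/(4w-2)$. So, with many alternatives, transitivity is free when $w=1$ and costs a vanishing fraction of the advantage when $w$ is large.

\subsection{Other Models of Attention}

Below the threshold, the advantage over a coin toss needs every ingredient of the model.

\begin{prop}\label{p:needed}
\begin{enumerate}
\item[(i)] Without a floor, that is for $k=1$, we have $G^*=1/n$ and $V^*=1/2$.
\item[(ii)] Suppose $\Gamma$ obeys the floor but need not be an attention filter. Then Theorem~\ref{t:rank} still holds, but $V^*=1/2$ whenever $w\ge2$.
\item[(iii)] If $w\ge2$, some $k^{th}$-order CLA data set on all menus of size exactly $s$ has $V(\cR)=1/2$.
\end{enumerate}
\end{prop}

Deterministic attention, on the other hand, is not needed. In the random attention model of \cite{cmms}, DM considers the set $A\subseteq S$ with probability $\mu(A|S)$ and picks its best element. The rule $\mu$ is \emph{monotone}: $\mu(A|S)\le\mu(A|S\setminus\{y\})$ for all $y\in S\setminus A$. It has floor $k$ if $\mu(A|S)>0$ implies $|A|\ge\min\{k,|S|\}$.

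\begin{prop}\label{p:ram}
Theorems~\ref{t:rank}, \ref{t:main} and \ref{t:order} hold unchanged if the data are choice probabilities on $\gB_s$, and $\cR$ is the set of preferences that generate them with some monotone rule of floor $k$.
\end{prop}

The picture changes in the model of \cite{lmno}. There $\Gamma$ is a \emph{competition filter}: $\Gamma(S)\cap S'\subseteq\Gamma(S')$ whenever $S'\subseteq S$. This covers the shortlist method of \cite{mm} when the second rationale is a preference. Such a DM cannot keep categories apart, because an alternative that she notices in a large menu is still noticed when only rivals from another category remain.

\begin{thm}\label{t:comp}
Let $\cR\ne\emptyset$ be the set of preferences that rationalize $(\gB_s,c)$ with a competition filter satisfying $|\Gamma(S)|\ge2$ for all $S\in\gB_s$. Then any two members of $\cR$ disagree on at most a share $4(s-2)/n$ of all pairs, and $G(\cR)\ge1-2(s-2)^2/n$.
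\end{thm}

\noindent
Table~\ref{tab:models} collects the results.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
Assumption & Guaranteed rank & Guaranteed accuracy\\
\midrule
Attention filter only & $0$ & $1/2$\\
Floor only & $1/w$ & $1/2$\\
Floor and attention filter & $1/w$ & $w/(2w-1)$\\
Floor and monotone random attention & $1/w$ & $w/(2w-1)$\\
Floor and competition filter & $1$ & $1$\\
\bottomrule
\end{tabular}
\caption{Worst-case welfare content as $n\to\infty$, for $w\ge2$.}
\label{tab:models}
\end{table}

\section{Application to Experimental Design}\label{s:design}

The collection $\gB_s$ has close to $2^n$ menus when $n$ is large. A number of menus that is linear in $n$ delivers almost the same guarantee.

\begin{thm}\label{t:design}
For every $\varepsilon>0$ there is a constant $K$ with the following property. For all $2\le k\le s$ and all sufficiently large $n$, there is a collection $\gB\subseteq\gB_s$ of at most $2^{Ks}n$ menus such that every $k^{th}$-order CLA data set $(\gB,c)$ admits a judgment $Z$ with
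\[
\acc(Z,\succ)\ge\frac{w}{2w-1}-\varepsilon\qquad\text{for every preference $\succ$ that rationalizes $(\gB,c)$.}
\]
For fixed $s$ and $\varepsilon$, the judgment can be computed in time polynomial in $n$.
\end{thm}

The experiment consists of the menus inside $n$ overlapping blocks of $Ks$ alternatives each. The observer solves her problem within each block and then extends the answers to all pairs by convex programming. She never has to find a preference that rationalizes the whole data set.

Can the factor $2^{Ks}$ be avoided? There is a cheap procedure: show DM a uniformly random menu of $s$ unranked alternatives, put her choice next in the ranking, and repeat. When $N\ge s$ alternatives remain, her choice beats at least $k(N+1)/(s+1)-1$ of them in expectation. So fewer than $n$ menus give expected accuracy at least $k/(s+1)-o(1)$. The next theorem shows that doing noticeably better than both this procedure and a coin toss is exponentially expensive.

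\begin{thm}\label{t:cost}
Let $\varepsilon>0$ and $p=e^{-\varepsilon^2(s-1)/2}$. Suppose an experiment uses at most $Q$ menus from $\gB_s$ and yields expected accuracy at least $\max\{k/s,1/2\}+\varepsilon$ for every $k^{th}$-order CLA decision maker. Then $Q\ge\varepsilon/(2p)$, even if the menus are chosen adaptively and at random. If the menus are fixed in advance, then
\[
Q\ge\frac{\varepsilon^2\,n}{8p\ln(ek/p)}.
\]
\end{thm}

\noindent
If $k/s$ tends to a limit in $(0,1)$, the gap between $w/(2w-1)$ and $\max\{k/s,1/2\}$ stays bounded away from zero. For small $\varepsilon$ and large $n$, the smallest fixed experiment that is $\varepsilon$-optimal therefore has $n2^{\Theta(s)}$ menus.

\section{Conclusion}\label{s:conc}

We have determined the worst-case welfare content of limited attention with an attention floor. In the limit it depends on the floor and the menu size only through the integer $w$. The observer can recommend an alternative that beats a share $1/w$ of the others, and she can get a share $w/(2w-1)$ of comparisons right, even when no comparison is revealed with certainty. The choice between attention filters and competition filters matters greatly: under the second assumption, one comparison per menu reveals almost everything.

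These are guarantees over all behavior that the model allows, and a particular DM may reveal much more. We leave two questions open. We do not know whether transitive rankings attain exactly $w/(2w-1)$ for every $w\ge2$. Nor do we know the best error term in Theorem~\ref{t:main} when $k-1$ does not divide $s-1$.

\clearpage
\appendix
\section{Proofs}

\subsection{Preliminaries}

We prove the guarantees in a setting that also covers random attention. Let $C$ assign a nonempty set $C(S)\subseteq S$ to each $S\in\gB_s$. Call a preference $\succ$ \emph{compatible} with $C$ if, for all $S\in\gB_s$ and $x\in C(S)$,
\begin{itemize}
\item[(A1)] $x$ is $\succ$-better than at least $k-1$ elements of $S$;
\item[(A2)] if $|S|>s$, $y\in S$ and $y\succ x$, then $x\in C(S\setminus\{y\})$.
\end{itemize}
Every preference that rationalizes $(\gB_s,c)$ is compatible with $C(S)=\{c(S)\}$. The floor gives (A1). An alternative better than $c(S)$ lies outside $\Gamma(S)$, so the filter property gives (A2).

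Given a family of preferences, we say that $x$ \emph{dominates} $y$ if $x\succ y$ for every member of the family. The first lemma is where the floor and the filter interact.

\begin{lem}\label{l:dich}
Fix a nonempty family of preferences compatible with $C$. Let $S\in\gB_s$ and $x\in C(S)$. Then either $x$ dominates at least $k-1$ elements of $S$, or each preference in the family ranks at most $s-k$ elements of $S$ above $x$.
\end{lem}

\begin{proof}
Suppose both fail. The set $D$ of elements of $S$ dominated by $x$ has at most $k-2$ elements, and some $\succ$ in the family ranks a set $U\subseteq S$ of $s-k+1$ elements above $x$. Since $|\{x\}\cup D\cup U|\le s$, there is a menu $S'$ of size $s$ with $\{x\}\cup D\cup U\subseteq S'\subseteq S$.

Each $y\in S\setminus S'$ is ranked above $x$ by some member of the family. Remove these elements one at a time, each time applying (A2) to such a member. We obtain $x\in C(S')$. But $\succ$ ranks at most $s-1-|U|=k-2$ elements of $S'$ below $x$, contrary to (A1).
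\end{proof}

Most of our examples come from one procedure. Fix a preference $\succ$, an ordered list of categories that partition $X$, and a priority order on $X$. Call $x\in S$ \emph{eligible} if it is better than at least $\min\{k,|S|\}-1$ elements of $S$. For every menu $S$, define $c(S)$ as follows.
\begin{enumerate}
\item If some category has at least $k$ elements in $S$, choose the best element of $S$ in the first such category.
\item Otherwise, choose the eligible element with the highest priority.
\end{enumerate}
If all categories are singletons, only the second rule is used.

\begin{lem}\label{l:proc}
The preference $\succ$ rationalizes these choices with $k^{th}$-order CLA.
\end{lem}

\begin{proof}
As in \cite{mno}, let $\Gamma(S)=\{y\in S:c(S)\succeq y\}$. Under both rules $|\Gamma(S)|\ge\min\{k,|S|\}$. To see that $\Gamma$ is an attention filter, it suffices to show that removing an element $y\succ c(S)$ from $S$ preserves the choice.

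Under the first rule, $y$ lies in another category. The selected category and its elements in the menu do not change. Under the second rule, the existence of $y$ implies $|S|\ge k+1$, and the second rule also applies to $S\setminus\{y\}$. Eligibility requires $k-1$ worse elements in both menus. Hence $c(S)$ stays eligible and no element becomes eligible.
\end{proof}

\subsection{Proof of Proposition \ref{p:empty}}

\begin{proof}
Let the choices maximize $\rhd$, and fix $y\in X$. Obtain $\succ$ from $\rhd$ by moving $y$ to the top. Apply Lemma~\ref{l:proc} with singleton categories and priority $\rhd$. In a menu of size at least $k+1$, the $\rhd$-best element has at most one element $\succ$-above it, so it is eligible and is chosen. Thus $\succ\,\in\cR$, and $xP^*y$ holds for no $x$.
\end{proof}

\subsection{Proof of Theorem \ref{t:rank}}

\begin{proof}
\textbf{Lower bound.} Let $\cR$ be any nonempty family of preferences that satisfy (A1), and let $b=nG(\cR)$. Let $\cL$ consist of the sets of the $b$ worst alternatives under the members of $\cR$. By the definition of $b$, these sets cover $X$. Choose $L_1,\dots,L_w\in\cL$, with repetition allowed, so that their union is as large as possible. Let $Y$ be the complement of the union.

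We claim that $|L_0\cap Y|\le k-2$ for every $L_0\in\cL$. Suppose not. Call an alternative \emph{private} to $L_i$ if it lies in $L_i$ and in no $L_j$ with $j\in\{0,\dots,w\}\setminus\{i\}$. Then $L_0$ has at least $k-1$ private alternatives. Dropping $L_i$ from the list $L_0,\dots,L_w$ removes exactly its private alternatives from the union, and dropping $L_0$ leaves a largest union. So every $L_i$ has at least $k-1$ private alternatives. Form a menu $S$ by taking $k-1$ of them from each $L_i$. By \eqref{e:w}, $|S|\ge s$. Any $x\in C(S)$ lies in some $L_i$, and $|L_i\cap S|=k-1$. The preference that defines $L_i$ ranks at most $k-2$ elements of $S$ below $x$. This contradicts (A1) and proves the claim.

If $|Y|\ge s$, take $x\in C(Y)$ and a set in $\cL$ that contains $x$. The claim again contradicts (A1). Hence $|Y|\le s-1$ and $wb\ge n-s+1$.

\medskip\noindent
\textbf{Upper bound.} Split $X$ into $w$ categories of size at most $\lceil n/w\rceil$. Fix their listing and a ranking within each category. Consider the preferences that rank the categories as blocks, in any order. By \eqref{e:w}, the first rule of Lemma~\ref{l:proc} applies to every $S\in\gB_s$, so all these preferences rationalize the same data. Each alternative is in the bottom category of one of them.
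\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

The even split minimizes the number of pairs within classes. Convexity gives $T(n,N)\ge n(n-N)/(2N)$, and comparison with a uniformly random split gives $T(n,N)\le\binom n2/N$. Thus
\begin{equation}\label{e:T}
\frac1N-\frac1{n-1}\;\le\;\frac{T(n,N)}{\binom n2}\;\le\;\frac1N .
\end{equation}
Also, $T(n,N)=0$ for $n\le N$. Removing one object from each class shows that $T(n,N)=(n-N)+T(n-N,N)$ for $n>N$.

The next lemma adapts the inductive proof of the theorem of \cite{turan} to weights. Given weights $a_{xy}\ge0$ on unordered pairs, the \emph{weight} of a set is the sum over its pairs. The \emph{degree} of $x$ in $S$ is $\sum_{y\in S\setminus\{x\}}a_{xy}$.

\begin{lem}\label{l:turan}
Let $N\ge1$ and $d>0$. If every set of $N+1$ alternatives has an element of degree at least $d$ in that set, then the weight of $X$ is at least $d\,T(n,N)$.
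\end{lem}

\begin{proof}
We use induction on $n$, the case $n\le N$ being trivial. Let $A$ have the least weight among sets of size $N$, and let $z\notin A$. Deleting an element from $A\cup\{z\}$ lowers the weight by the degree of that element. By the choice of $A$, the element $z$ has the largest degree in $A\cup\{z\}$, so its degree is at least $d$. The pairs between $A$ and $X\setminus A$ therefore weigh at least $d(n-N)$. Apply the induction hypothesis to $X\setminus A$.
\end{proof}

For a lottery $\pi$ over preferences, let $m^\pi_{xy}=\mathbb E_\pi[\sigma^\succ_{xy}]$ be the majority margin of $x$ over $y$. The next lemma is the core of the argument.

\begin{lem}\label{l:margin}
Let $\pi$ be a lottery over preferences compatible with $C$. Put $m=m^\pi$ and $\eta=(s/n)^{1/8}$. Then
\begin{enumerate}
\item[(a)] $\ave|m_{xy}|\ge(k-1)\,T(n,2s-k-1)/\binom n2$;
\item[(b)] $\ave|m_{xy}|\ge1/(2w-1)-11\eta$;
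\item[(c)] $\ave m_{xy}^2\ge1/(2w+\sqrt{2w})-11\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $N=2s-k-1$, and let $S$ have $N+1\ge s$ elements. Apply Lemma~\ref{l:dich} to the support of $\pi$ and some $x\in C(S)$. In the first case, $m_{xy}=1$ for $k-1$ elements $y\in S$. In the second case, $\sum_{y\in S}m_{xy}\ge N-2(s-k)=k-1$. Either way $\sum_{y\in S}|m_{xy}|\ge k-1$, and Lemma~\ref{l:turan} applies.

\medskip
(b) and (c). Let $(\theta,N)=(1,2w-1)$ for (b), and $(\theta,N)=(2,\lfloor2w+\sqrt{2w}\rfloor)$ for (c). We show that $\ave|m_{xy}|^\theta\ge1/N-11\eta$. To exploit the rounding in the definition of $w$, we build menus out of groups of $k-1$ alternatives that are ranked close together.

Put $h=\lfloor1/\eta\rfloor$, $M=h^2$ and $g=h^3$. Draw $\succ_1,\dots,\succ_M$ independently from $\pi$, and let $\hat m$ be the margins of the uniform lottery over these draws. Until the last step we fix the draws, and domination refers to them.

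The \emph{position} of $x$ is the vector in $\{1,\dots,g\}^M$ with coordinates $\lceil g\,r_{\succ_t}(x)/n\rceil$. If $x$ has a larger $t$-th coordinate than $y$, then $x\succ_t y$. A \emph{cell} is the set of alternatives with a given position. A cell is \emph{small} if it has at most $k-2$ elements.

\medskip\noindent
\textbf{Claim 1.} At most $M^2gs$ alternatives lie in small cells.

\smallskip\noindent
The sum of the coordinates takes at most $Mg$ values. Let $S$ be the union of the small cells with a given sum. It suffices to show that $|S|\le Ms$, so assume $|S|\ge s$ and take $x\in C(S)$. An element of $S$ in another cell has the same sum as $x$, so it has some larger coordinate and is ranked above $x$ by some draw. Thus $x$ dominates fewer than $k-1$ elements of $S$. By Lemma~\ref{l:dich}, each draw ranks at most $s-k$ elements of $S$ above $x$. Hence $|S|\le M(s-k)+(k-2)\le Ms$.

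\medskip
Call a pair \emph{exceptional} if one of its members lies in a small cell, or if their positions agree in some coordinate. In each coordinate, an alternative agrees with at most $n/g$ others. So there are at most $M^2gsn+Mn^2/(2g)$ exceptional pairs. Set $a_{xy}=1$ for exceptional pairs and $a_{xy}=|\hat m_{xy}|^\theta$ for the others.

\medskip\noindent
\textbf{Claim 2.} Every set $\{x_0,\dots,x_N\}$ of $N+1$ alternatives has an element of degree at least $1$.

\smallskip\noindent
This is clear if some pair in the set has weight $1$, so assume that none does. Then no pair is exceptional. Choose a group $A_i$ of $k-1$ alternatives from the cell of each $x_i$. For $i\ne j$ the positions of $x_i$ and $x_j$ differ in every coordinate. So each draw ranks $A_i$ wholly above or wholly below $A_j$, in the way it ranks $x_i$ and $x_j$. Since $|\hat m_{x_ix_j}|<1$, no element of $A_i$ dominates an element of $A_j$.

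Let $S=A_0\cup\dots\cup A_N$. As $N\ge w$, we have $|S|\ge s$ by \eqref{e:w}. Take $x\in C(S)$, say $x\in A_i$. It dominates at most $k-2$ elements of $S$. By Lemma~\ref{l:dich}, each draw ranks at most $s-k$ elements of $S$ above $x$, and hence at most $\lfloor(s-k)/(k-1)\rfloor=w-1$ groups above $A_i$. Therefore
\[
\sum_{j\ne i}\hat m_{x_ix_j}\ge N-2(w-1).
\]
For $\theta=1$ the right side equals $1$. For $\theta=2$ it is at least $\sqrt{2w}+1\ge\sqrt N$, and the Cauchy--Schwarz inequality gives $\sum_{j\ne i}\hat m_{x_ix_j}^2\ge1$. This proves the claim.

\medskip
Apply Lemma~\ref{l:turan} and subtract the exceptional pairs. Using \eqref{e:T} and $\binom n2\ge n^2/4$, we get for every realization of the draws
\[
\ave|\hat m_{xy}|^\theta\ge\frac1N-\frac1{n-1}-\frac{4M^2gs}{n}-\frac{2M}{g}.
\]
Each $\hat m_{xy}$ has mean $m_{xy}$ and variance at most $1/M$. So $\mathbb E|\hat m_{xy}|^\theta\le|m_{xy}|^\theta+1/h$ for both values of $\theta$. Taking expectations,
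\[
\ave|m_{xy}|^\theta\ge\frac1N-\frac1{n-1}-4h^7\eta^8-\frac3h\ge\frac1N-11\eta,
\]
because $1/(2\eta)\le h\le1/\eta$ and $1/(n-1)\le s/n\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
\textbf{Lower bounds.} Let $\cR$ be any nonempty family of preferences compatible with $C$. By the minimax theorem,
\begin{equation}\label{e:dual}
V(\cR)=\tfrac12+\tfrac12\min_\pi\max_Z\ave\,(Z_{xy}\,m^\pi_{xy})=\tfrac12+\tfrac12\min_\pi\ave|m^\pi_{xy}|,
\end{equation}
where $\pi$ ranges over lotteries on $\cR$. Lemma~\ref{l:margin}(b) gives the general bound. If $k-1$ divides $s-1$, then $2s-k-1=(2w-1)(k-1)$. Lemma~\ref{l:margin}(a) and \eqref{e:T} then give
\[
V(\cR)\ge\frac{w}{2w-1}-\frac{k-1}{2(n-1)}\ge\frac{w}{2w-1}-\frac{k}{2n}.
\]
If $k=2$, Lemma~\ref{l:margin}(a) gives $V(\cR)\ge\frac12+T(n,2s-3)/(n(n-1))$.

\medskip\noindent
\textbf{Upper bounds.} Let $v=w-1$. Split $X$ as evenly as possible into categories $X_{-v},\dots,X_v$, and fix a ranking within each. Let $\succ_+$ and $\succ_-$ follow these rankings within categories. Across categories, $\succ_+$ prefers higher indices and $\succ_-$ prefers lower indices. List the categories as $X_0,X_1,X_{-1},X_2,X_{-2},\dots$, and let priority follow this list, from best to worst within each category.

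We check that the procedure of Lemma~\ref{l:proc} makes the same choice from each $S\in\gB_s$ under both preferences. This is clear under the first rule. Otherwise each category has at most $k-1$ elements in $S$. Let $x\in X_j$ have the highest priority in $S$. Then $x$ is the best element of $S\cap X_j$, and $S$ meets only categories $X_i$ with $|i|\ge|j|$. At most $v$ such indices lie on each side of $j$. So under either preference at most $v(k-1)\le s-k$ elements of $S$ are above $x$. Hence $x$ is eligible under both, and it is chosen.

Both preferences therefore rationalize one data set on $\gB_s$. They agree on exactly $T(n,2w-1)$ pairs. Taking the even lottery over them in \eqref{e:dual} and using \eqref{e:T},
\[
V^*\le\frac12+\frac{T(n,2w-1)}{n(n-1)}\le\frac{w}{2w-1}.
\]
For $k=2$ we have $2w-1=2s-3$, so the first inequality matches the lower bound.
\end{proof}

\subsection{Proof of Theorem \ref{t:order}}

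Say that $\succ$ and $\succ'$ \emph{reverse} two disjoint sets $A$ and $B$ if $\succ$ ranks all of $A$ above all of $B$, and $\succ'$ ranks all of $B$ above all of $A$.

\begin{lem}\label{l:close}
Suppose $\succ$ and $\succ'$ reverse no two sets of size $t+1$. Let $L_j$ and $L'_j$ be their sets of $j$ worst alternatives. Then $|L'_j\setminus L_j|\le t$ for all $j$, and the two preferences disagree on at most a share $4t/n$ of all pairs.
\end{lem}

\begin{proof}
The sets $L'_j\setminus L_j$ and $L_j\setminus L'_j$ have equal size and are reversed. This gives the first assertion, and then
\[
\sum_x|r_\succ(x)-r_{\succ'}(x)|=\sum_{j=1}^{n-1}|L_j\,\triangle\,L'_j|\le2t(n-1).
\]
The number of pairs on which two linear orders disagree is at most the left side \citep{dg}. Divide by $\binom n2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:order}]
(i) Let $m^\pi$ be the point of least Euclidean norm in the convex hull of $\{\sigma^\succ:\ \succ\,\in\cR\}$. Its first-order condition is $\ave(m^\pi_{xy}\sigma^\succ_{xy})\ge\ave\big((m^\pi_{xy})^2\big)$ for every $\succ\,\in\cR$. A preference drawn from $\pi$ has expected accuracy $\acc(m^\pi,\succ)$, so the bound follows from Lemma~\ref{l:margin}(c).

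(ii) Suppose two members of $\cR$ reverse sets $A$ and $B$ of size $k-1$. Since $w=1$, the menu $A\cup B$ has at least $s$ elements. Each of its elements has at most $k-2$ elements of the menu below it under one of the two preferences, contrary to (A1). Apply Lemma~\ref{l:close} with $t=k-2$.
\end{proof}

\subsection{Proofs of Propositions \ref{p:needed} and \ref{p:ram}}

\begin{proof}[Proof of Proposition \ref{p:needed}]
If $\cR$ contains a preference and its reverse, then $V(\cR)=1/2$.

(i) Let $\Gamma(S)$ consist of the first element of $S$ in a fixed list. This is an attention filter, and every preference rationalizes the resulting choices.

(ii) The lower bound in Theorem~\ref{t:rank} uses only (A1), and the example for the upper bound is still available. If $w\ge2$, then $s\ge2k-1$. Let $c(S)$ be the $k$-th worst element of $S$ under $\succ$. It has $k-1$ elements below it and $|S|-k\ge k-1$ above it. So both $\succ$ and its reverse rationalize $c$, with the weak lower contour set of $c(S)$ in $S$ as the consideration set.

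(iii) For any preference and any $j$, considering the $\min\{j,|S|\}$ worst elements of $S$ is an attention filter. Use $\succ$ with $j=k$, and its reverse with $j=s-k+1\ge k$. The two make the same choice from every menu of size $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ram}]
Let $C(S)$ be the set of alternatives chosen from $S$ with positive probability, and let $(\succ,\mu)$ generate the data. Each $x\in C(S)$ is the best element of some $A$ with $\mu(A|S)>0$. Since $|A|\ge k$, (A1) holds. If $y\in S$ and $y\succ x$, then $y\notin A$ and $\mu(A|S\setminus\{y\})>0$, so (A2) holds. The guarantees in Theorems~\ref{t:rank}--\ref{t:order} were proved from compatibility alone. The upper bounds persist because an attention filter is a degenerate monotone rule, and enlarging $\cR$ cannot raise $G$ or $V$.
\end{proof}

\subsection{Proof of Theorem \ref{t:comp}}

\begin{proof}
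Every $\succ\,\in\cR$ has two properties. First, $c(S)$ is never the worst element of $S\in\gB_s$. Second, if $S'\subseteq S$ are in $\gB_s$ and $c(S)\in S'$, then $c(S)\in\Gamma(S')$, so $c(S')\succeq c(S)$.

Suppose $\succ,\succ'\,\in\cR$ reverse sets $A$ and $B$ of size $s-1$. The menu $A\cup B$ has $2s-2\ge s$ elements. By symmetry, assume that $x=c(A\cup B)$ lies in $A$. Since $x$ is $\succ$-best in $S'=\{x\}\cup B$, the second property gives $c(S')=x$. But $x$ is $\succ'$-worst in $S'$, contrary to the first property. Lemma~\ref{l:close} with $t=s-2$ now gives the bound on disagreement.

For the guaranteed rank, let $b$ and $\cL$ be as in the proof of Theorem~\ref{t:rank}, and let $Y$ be the complement of one set in $\cL$. Then $|Y|=n-b$, and Lemma~\ref{l:close} gives $|L\cap Y|\le s-2$ for all $L\in\cL$. Since $\cL$ covers $X$, the set $Y$ is empty if $s=2$. Let $s\ge3$, and let $A$ be the set of elements of $Y$ that no element of $Y$ dominates with respect to $\cR$. Each $a\in A$ lies in some $L\in\cL$, which also contains everything that $a$ dominates. Every element of $Y$ is in $A$ or is dominated by an element of $A$. Hence $|Y|\le(s-2)|A|$.

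Suppose $|A|\ge2s-3$. Then $A\in\gB_s$. Let $x=c(A)$ and take $L\in\cL$ containing $x$. Let $S'$ consist of $x$ and $s-1$ elements of $A\setminus L$. By the second property, $c(S')$ equals $x$ or dominates $x$, so it equals $x$. But $x$ is the worst element of $S'$ under the preference that defines $L$, a contradiction. Thus $|A|\le2s-4$ and $n-b\le2(s-2)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{t:design}}

We use the following fact. For every even $D\ge4$ and all sufficiently large $n$, there is a simple $D$-regular graph on $n$ vertices whose adjacency eigenvalues, other than that of the constant vector, are at most $2\sqrt{D-1}+1\le3\sqrt D$ in absolute value \citep{friedman}. See \citet[Theorem 1.3]{alon} for a polynomial-time construction. Step 2 below follows the duality proof of the dense model theorem by \cite{rttv} and \cite{gowers}.

\begin{proof}
Let $K$ be a positive even integer, to be chosen later, and put $D=Ks$. Take a graph on $X$ as above, with adjacency matrix $H$. The \emph{block} $X_z$ is the set of the $D$ neighbors of $z$. Let $\gB$ consist of all subsets of blocks that have at least $s$ elements. Then $|\gB|\le2^{Ks}n$. For matrices write $\ip AB=\sum_{x,y}A_{xy}B_{xy}$.

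\medskip\noindent
\textbf{Step 1: judgments within blocks.} For each $z$, list the orders on $X_z$ that satisfy (A1) and (A2) on the menus inside $X_z$. The list contains the restriction of every rationalizing preference. Compute an optimal judgment $Z^z$ for this list by linear programming. The size of this problem does not depend on $n$. Extend $Z^z$ by zeros to $X\times X$ and put
\[
\Phi=\frac{1}{nD(D-1)}\sum_z Z^z,\qquad A=\frac{H^2-DI}{nD(D-1)}.
\]
Apply \eqref{e:dual} and Lemma~\ref{l:margin}(b) with $X_z$ in place of $X$, and average over $z$. For every rationalizing $\succ$ we obtain
\begin{equation}\label{e:local}
\ip{\Phi}{\sigma^\succ}\ge\frac1{2w-1}-11K^{-1/8}.
\end{equation}
For $x\ne y$, the entry $(H^2)_{xy}$ counts the blocks that contain both $x$ and $y$. So $|\Phi_{xy}|\le A_{xy}$, and the entries of $A$ are nonnegative and sum to $1$.

\medskip\noindent
\textbf{Step 2: extension to all pairs.} Let $U$ be the matrix with all entries $1/n^2$, and let $\lambda=8/(D-1)$. The symmetric matrix $A-U$ sends the constant vector to zero. Its other eigenvalues have the form $(\nu^2-D)/(nD(D-1))$ with $|\nu|\le3\sqrt D$. So its operator norm is at most $\lambda/n$.

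Let $\cK$ be the set of matrices $Y_{xy}=u_x\cdot v_y$, where the $u_x$ and $v_y$ are Euclidean vectors of norm at most $1$. These are the off-diagonal blocks of the positive semidefinite $2n\times2n$ matrices with diagonal entries at most $1$, so $\cK$ is compact and convex. It contains the all-ones matrix, and taking tensor products shows that it is closed under entrywise multiplication. Applying the operator norm bound to each coordinate of the vectors, and then the Cauchy--Schwarz inequality, gives
\begin{equation}\label{e:mix}
|\ip{A-U}{Y}|\le\lambda\qquad\text{for all }Y\in\cK .
\end{equation}

Fix $\delta>0$. Choose a polynomial $f$ with $|f(t)-|t||\le\delta$ on $[-1,1]$, and let $L$ be the sum of the absolute values of its coefficients. Let $Y\in\cK$, and write $|Y|$ for its entrywise absolute value. Applying \eqref{e:mix} to the entrywise powers of $Y$ gives
\[
\ip\Phi Y\le\ip A{|Y|}\le\ip U{|Y|}+2\delta+L\lambda .
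\]
Now $\ip U{|Y|}$ is the maximum of $\ip{W/n^2}{Y}$ over $W\in[-1,1]^{X\times X}$. By the minimax theorem,
\[
\min_W\max_{Y\in\cK}\ip{\Phi-W/n^2}{Y}\le2\delta+L\lambda .
\]
The inner maximum is a convex Lipschitz function of $W$, and it can be evaluated to any accuracy by semidefinite programming. So the ellipsoid method \citep{gls} finds, in polynomial time, a matrix $W\in[-1,1]^{X\times X}$ with
\begin{equation}\label{e:dense}
\ip{\Phi-W/n^2}{Y}\le3\delta+L\lambda\qquad\text{for all }Y\in\cK .
\end{equation}
The observer reports $Z=(W-W^{\top})/2$.

\medskip\noindent
\textbf{Step 3: accuracy.} Let $\succ$ rationalize the data, and write $\sigma=\sigma^\succ$. Fix an integer $q\ge1$ and let $\ell(x)=\lceil q\,r_\succ(x)/n\rceil$. Let $\sigma'_{xy}$ be the sign of $\ell(x)-\ell(y)$, and let $E_{xy}$ be the indicator of $\ell(x)=\ell(y)$. Then $|\sigma-\sigma'|\le E$ entrywise.

Both $E$ and $\sigma'/\sqrt q$ belong to $\cK$. For both, let $u_x$ be the $\ell(x)$-th unit vector of $\mathbb R^q$. Take $v_y=u_y$ for the first and $v_y=q^{-1/2}(\operatorname{sign}(j-\ell(y)))_{j\le q}$ for the second. We have $\ip UE\le1/q+1/n$, so $\ip AE\le1/q+1/n+\lambda$ by \eqref{e:mix}. Therefore \eqref{e:dense} gives
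\[
\ip{\Phi-W/n^2}{\sigma}\le\sqrt q\,(3\delta+L\lambda)+\frac2q+\frac2n+\lambda .
\]
Since $\sigma$ is antisymmetric, $\ip Z\sigma=\ip W\sigma$. Moreover, $\ave(Z_{xy}\sigma_{xy})$ differs from $\ip Z\sigma/n^2$ by at most $1/n$. With \eqref{e:local} we conclude that
\[
\ave\,(Z_{xy}\sigma_{xy})\ge\frac1{2w-1}-11K^{-1/8}-\sqrt q\,(3\delta+L\lambda)-\frac2q-\frac3n-\lambda .
\]
Choose $q$ large, then $\delta$ small, then $K$ large, and finally $n$ large, so that the error terms sum to at most $2\varepsilon$. Since $\lambda\le8/(2K-1)$, the choice of $K$ depends only on $\varepsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{t:cost}}

\begin{proof}
Let $\beta=\max\{k/s,1/2\}+\varepsilon/2$. The experiment guarantees accuracy $\beta+\varepsilon/2$, so $\beta<1$. We construct a random DM. Write $X=\{1,\dots,n\}$. Let $\xi_1,\dots,\xi_n$ be independent signs with $\Pr(\xi_j=-1)=\beta$, and give alternative $j$ the utility $j\xi_j$. For $i<j$, we have $i\succ j$ exactly when $\xi_j=-1$. DM follows the procedure of Lemma~\ref{l:proc}, with singleton categories and priority to smaller numbers.

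Fix $S\in\gB_s$. DM chooses $\min S$ unless at most $k-2$ of the other elements of $S$ have a negative sign. Since $(k-2)/(s-1)\le k/s\le\beta-\varepsilon/2$, Hoeffding's inequality gives
\[
\Pr\big(c(S)\ne\min S\big)\le\Pr\big(\mathrm{Bin}(s-1,\beta)\le k-2\big)\le p .
\]

\noindent
\textbf{Adaptive experiments.} Fix the observer's randomization. Consider the menus she would use, and the judgment $Z^0$ she would report, if the answer to every menu $S$ were $\min S$. These do not depend on $\xi$. With probability at least $1-Qp$, DM gives exactly these answers. Since $\beta\ge1/2$, the fixed judgment $Z^0$ has expected accuracy at most $\beta$. So the expected accuracy of the experiment is at most $\beta+Qp$, and $Q\ge\varepsilon/(2p)$.

\medskip\noindent
\textbf{Fixed experiments.} Exactly $k-1$ elements of $S$ are ineligible, so $c(S)$ is one of the $k$ smallest elements of $S$. If it differs from $\min S$ with probability $t\le p$, its entropy in nats is at most $t\ln(e/t)+t\ln k\le p\ln(ek/p)$. The vector $O$ of observed choices thus has entropy $\mathsf H(O)\le Qp\ln(ek/p)$.

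Let $\beta_j=\Pr(\xi_j=-1\mid O)$. Pinsker's inequality bounds $\mathbb E(\beta_j-\beta)^2$ by half the mutual information between $\xi_j$ and $O$. Because the signs are independent, these mutual informations sum to at most $\mathsf H(O)$. Given $O$, a declaration about a pair $i<j$ is correct with probability at most $\max\{\beta_j,1-\beta_j\}\le\beta+|\beta_j-\beta|$. By the Cauchy--Schwarz inequality, the expected accuracy is at most
\[
\beta+\sum_{j=1}^n\frac{j-1}{\binom n2}\,\mathbb E|\beta_j-\beta|\le\beta+\frac2n\sqrt{\frac{n\,\mathsf H(O)}2}=\beta+\sqrt{\frac{2\,\mathsf H(O)}n}.
\]
Hence $\mathsf H(O)\ge\varepsilon^2n/8$, which gives the bound on $Q$.
\end{proof}

\end{document}
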